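\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\code}[1]{\textnormal{\texttt{#1}}}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\low}{\code{low}}
\newcommand{\up}{\code{up}}
\newcommand{\img}{\code{image}}
\newcommand{\mass}{\mathrm{mass}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}~~}

\begin{document}

\title{Incremental Dead State Detection in Doubly Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A guided incremental digraph (GID) is a graph revealed edge by edge, together with labels announcing that a state is terminal or that it has received its last outgoing edge. A state is dead once no continuation of the input can connect it to a terminal state. Stanford and Veanes showed how to report each dead state at the earliest possible moment in $O(\log m)$ amortized time per update, for $m$ updates. We reduce this to $O(\log\log n)$, deterministically, where $n\le 2m$ is the number of states. We also give a randomized variant that takes $O(1)$ expected amortized time, which is optimal, whenever $m\ge n\log\log n\,\log\log\log n$, and a very short deterministic algorithm with total time $O(m+n\log n)$. All three replace general dynamic trees by a rule for assigning small, nondecreasing ranks to states. The main technical step is a data structure that raises the ranks on a whole path in time logarithmic in the number of possible ranks.
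\end{abstract}

\section{Introduction}
\label{sec:intro}

A verification procedure that explores a transition system lazily needs to know which of the states seen so far still matter. A state is \emph{live} if it has a path to an accepting, or \emph{terminal}, state. It is \emph{dead} if everything it can reach has been fully expanded and none of it is terminal. Liveness is easy to propagate backwards along edges. Deadness is harder, because the states on a cycle each appear to keep the others alive.

\paragraph{Motivating applications.}
The problem arose in the derivative-based regex solver of Z3~\cite{SVB21}. There the states are regular expressions, the edges lead to their derivatives, and a dead state is an expression that has been proved empty. The automaton is usually too large to build, and the solver chooses the order of exploration. The data structure must therefore accept expansions in any order and answer after each of them.

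\paragraph{Prior work.}
Stanford and Veanes~\cite{SV23} formalized this setting as \emph{guided incremental digraphs} (GIDs) and solved it in $O(m\log m)$ total time for $m$ updates. We know of no later improvement. The problem also reduces to maintaining strongly connected components under edge insertions, but the bounds for that problem, $O(m^{3/2})$~\cite{HKMST12,BFGT15} and more recently $m^{1+o(1)}$~\cite{CKLMP24}, are larger.

The algorithm of~\cite{SV23} keeps a forest in which every undecided state has a path to a state that is not yet closed. It stores the forest in Euler Tour Trees~\cite{HK99} and uses three operations: link, cut, and connectivity test. A better implementation of this interface cannot help, since the interface requires $\Omega(\log n)$ amortized time in the cell-probe model~\cite{PD06}.

\paragraph{This paper.}
We keep the forest of~\cite{SV23} and exploit two restrictions on how it is used. First, an edge is cut only when the root above it is deleted, so the subtree of a surviving state never shrinks. Second, every connectivity test has a lasting effect: a negative answer is followed by a link, and a positive answer by a contraction.

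The first restriction lets us give each state a \emph{rank} of at most $\log n$ that never decreases, either over time or towards the root. The second lets us pay for a test by raising ranks. To decide whether $v$ lies below a root of rank $k$, we need only inspect the ancestors of $v$ of rank at most $k$. If the answer is negative, the link that follows allows us to raise the rank of all of them. This already gives total time $O(m+n\log n)$. To go further we represent ranks implicitly, by binary recursion on the range of ranks. The recursion has depth $O(\log\log n)$, and we show that each level costs constant amortized time.

\paragraph{Contributions.}
For a GID with $n$ states and $m$ updates, neither known in advance, we obtain the following total running times.
\begin{itemize}
\item $O(m+n\log n)$, deterministically, using only lists and union-find (Theorem~\ref{thm:simple}).
\item $O(m\log\log n)$, deterministically (Theorem~\ref{thm:main}). This is our main result. It improves the amortized bound of~\cite{SV23} exponentially, with no assumption on the graph or the order of updates.
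\item $O(m+n\log(2+m/n)\log\log n)$ in expectation, with output that is always correct (Theorem~\ref{thm:random}). This is $O(m)$, the cost of offline search, as soon as $m\ge n\log\log n\,\log\log\log n$.
\end{itemize}
We do not determine the optimal bound for sparser graphs. Section~\ref{sec:gid} recalls the problem and the reduction to forests, Section~\ref{sec:alg} contains the algorithms, and Sections~\ref{sec:rw} and~\ref{sec:concl} discuss related work and what remains open.

\section{Guided Incremental Digraphs}
\label{sec:gid}

\subsection{Problem Statement}

\begin{definition}[\cite{SV23}]
A \emph{GID} is a sequence of updates of three kinds: $\code{E}(u,v)$ inserts an edge, $\code{T}(u)$ declares $u$ \emph{terminal}, and $\code{C}(u)$ declares $u$ \emph{closed}. It is \emph{valid} if no $\code{E}(u,v)$ or $\code{T}(u)$ comes after $\code{C}(u)$. A state of a valid GID is \emph{live} if it can reach a terminal state, and \emph{dead} if it is live in no valid extension of the sequence.
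\end{definition}

\begin{definition}[\cite{SV23}]
In the \emph{state classification problem}, a valid GID is read one update at a time. After each update, the states that have just become live or dead must be reported.
\end{definition}

We write $m$ for the number of updates and $n\le 2m$ for the number of states. States are numbered in order of appearance, so that they can index arrays. The model is a word RAM with $\Theta(\log m)$-bit words. Logarithms are binary, and are taken to be at least $1$ inside asymptotic bounds.

Call a state \emph{sealed} if it is closed and not terminal.

\begin{lemma}
\label{lem:sealed}
A state $u$ is dead if and only if every state reachable from $u$, including $u$, is sealed.
\end{lemma}
\begin{proof}
A reachable state that is not sealed is terminal or can be made terminal by the next update. Conversely, sealed states never acquire outgoing edges or terminal labels.
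\qed
\end{proof}

Live states can be reported in $O(m)$ total time. When a state becomes terminal or gains an edge to a live state, we search backwards from it through the states not yet marked live. This runs independently of everything below, so from now on we consider only dead states.

\subsection{Existing Approaches}

We now restate the reduction of~\cite{SV23}, whose underlying idea is credited there to Yu Chen. We phrase it so as to expose exactly what it asks of the forest. Edges of a forest point towards the root, and every node is its own ancestor and descendant.

\begin{definition}
A \emph{contracting forest} holds a set of \emph{present} states, partitioned into \emph{classes}. The classes are the nodes of a rooted forest, and each is named by one of its states, its \emph{top}. The operations are as follows.
\begin{itemize}
\item $\op{Make}(u)$ creates the root class $\{u\}$ for a new state $u$.
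\item $\op{Find}(u)$ returns the top of the class of $u$.
\item $\op{Attach}(r,v)$ takes the top $r$ of a root class $X$ and a state $v$ in another class $Y$. If $Y$ is not a descendant of $X$, it \emph{links}: $Y$ becomes the parent of $X$. Otherwise it \emph{merges}: the path from $Y$ to $X$ is contracted to one root class with top $r$. It reports the outcome and the merged classes, if any.
\item $\op{Delete}(r)$ deletes the root class with top $r$. Its children become roots.
\end{itemize}
\end{definition}

Algorithm~\ref{alg:driver} is the reduction. We call \op{Make} on each state when it first appears. A class with top $r$ has a list of its members and a list $\code{res}(r)$ of unexamined outgoing edges. If it is not a root, it also has an edge $\code{succ}(r)$ into its parent, and this edge carries a pointer back to $r$.

\begin{algorithm}[t]
\small
\caption{Dead state detection from a contracting forest (after~\cite{SV23}).}
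\label{alg:driver}
\begin{algorithmic}[1]
\Procedure{OnEdge}{$u,v$}
  \State append $(u,v)$ to $\code{res}(u)$ and to $\code{in}(v)$
\EndProcedure
\Procedure{OnClosed}{$u$}
  \If{$u$ is terminal or already sealed} \Return \EndIf
  \State mark $u$ sealed and put it in the FIFO queue $Q$ \label{ln:seal}
  \While{$Q$ is nonempty} dequeue $r$ and call $\op{Settle}(r)$ \EndWhile
\EndProcedure
\Procedure{Settle}{$r$}
  \While{$\code{res}(r)$ is nonempty}
    \State remove the first edge $(a,b)$ from $\code{res}(r)$
    \If{$b$ is present and $\op{Find}(b)\ne r$}
      \If{$\op{Attach}(r,b)$ links} $\code{succ}(r)\gets(a,b)$; \Return \EndIf
      \State erase the \code{succ} edges of the merged classes
      \State concatenate their \code{res} lists, and their member lists, in path order
    \EndIf
  \EndWhile
  \ForAll{members $x$ of the class of $r$, in list order}
    \State report $x$ dead
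    \ForAll{$e\in\code{in}(x)$, in list order}
      \If{$e=\code{succ}(r')$ for some $r'$} erase $\code{succ}(r')$ and enqueue $r'$ \EndIf
    \EndFor
  \EndFor
  \State $\op{Delete}(r)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Invariants.}
\begin{itemize}
\item \emph{Classes:} The states of a class can all reach one another. An unsealed state is a root class by itself.
\item \emph{Roots:} Every other root class is in $Q$ or is being settled.
\item \emph{Edges:} An edge leaving a state of class $X$ is in the \code{res} list of $X$, or is the \code{succ} edge of $X$, or ends in $X$, or ends in a deleted state.
\item \emph{Deletions:} Deleted states are sealed, and their edges end in deleted states.
\end{itemize}

\begin{proposition}
\label{prop:driver}
Algorithm~\ref{alg:driver} reports each dead state at the correct update. It takes $O(m)$ time apart from $n$ calls to \op{Make}, at most $n$ to \op{Delete}, at most $m$ to \op{Find}, and some number $q\le m$ of calls to \op{Attach}.
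\end{proposition}
\begin{proof}
A merge happens when the edge $(a,b)$ and the \code{succ} edges above $b$ form a cycle of sealed classes. This preserves \emph{Classes}, and all these edges become internal to the new class, which preserves \emph{Edges}. A class is deleted only when it has no \code{res} edge and no \code{succ} edge, so \emph{Edges} implies that \emph{Deletions} is preserved. Its children are enqueued, which preserves \emph{Roots}, and their former \code{succ} edges end in deleted states. The other steps clearly preserve the invariants.

Every reported state is dead, by \emph{Deletions} and Lemma~\ref{lem:sealed}. When an update has been processed, $Q$ is empty. Every present state then reaches the unsealed state at the root of its tree, and so is not dead. Finally, each edge is removed from a \code{res} list at most once and scanned in an \code{in} list at most once, and there are $O(n)$ concatenations.
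\qed
\end{proof}

\section{Algorithms}
\label{sec:alg}

It remains to implement a contracting forest. Section~\ref{sec:first} introduces the rank rule and applies it directly. Section~\ref{sec:ranked} develops the implicit representation of ranks, and Section~\ref{sec:fast} uses it to prove the main theorem. Section~\ref{sec:random} reduces $q$ by randomization.

Throughout, classes are stored in a union-find structure that records their tops. A sequence of $M\ge n$ operations on it takes $O(M\alpha(M,n))$ time~\cite{Tar75}. Since $\alpha(M,n)=O(1)$ for $M\ge n\log\log n$, any $M$ operations take
\begin{equation}
\label{eq:uf}
O(M+n\log\log n)
\end{equation}
time. When $\op{Attach}(r,v)$ links, we store $v$ with $r$, so that one \op{Find} leads from a class to its parent.

Let $\mass(X)$ be the number of states in the subtree of the class $X$. The mass of the class of a present state never decreases: links add descendants, a merged class has the mass of the former root, and only roots are deleted.

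\subsection{First-Cut Algorithm}
\label{sec:first}

Give each class a rank, initially $0$, and implement \op{Attach} by Algorithm~\ref{alg:simple}. In effect, a link applies the rule of union by rank separately at every ancestor of $v$.

\begin{algorithm}[t]
\small
\caption{First-cut implementation of \op{Attach}.}
\label{alg:simple}
\begin{algorithmic}[1]
\Procedure{Attach}{$r,v$}
  \State let $X$ be the class of $r$, and $k$ its rank
  \State walk up from the class of $v$, collecting in $P$ its ancestors of rank at most $k$
  \If{$X\in P$} merge $P$ into a class with top $r$ and rank $k$
  \Else
    \ForAll{$Y\in P$}
      \State set the rank of $Y$ to $k+1$ if it equals $k$, and to $k$ otherwise
    \EndFor
    \State make the class of $v$ the parent of $X$
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Invariants.}
\emph{Monotonicity:} the rank of a class is at most that of its parent. \emph{Mass:} a class of rank $k$ has mass at least $2^k$.

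\begin{theorem}
\label{thm:simple}
Algorithms~\ref{alg:driver} and~\ref{alg:simple} solve the state classification problem in $O(m+n\log n)$ time and $O(m)$ space.
\end{theorem}
\begin{proof}
By \emph{Monotonicity}, $P$ is an initial part of the path from $v$ to its root, and it contains $X$ exactly when $v$ lies below $X$. A merge clearly preserves both invariants. In a link, every $Y\in P$ gains at least $2^k$ new descendant states. If $Y$ had rank $k$, it already had another $2^k$. This proves \emph{Mass}. The new ranks along $P$ are nondecreasing and lie in $\{k,k+1\}$, and the class after $P$, if any, has rank at least $k+1$. This proves \emph{Monotonicity}.

Ranks are therefore at most $\log n$. The walks that end in merges have total length $O(n)$. In any other walk, every class of $P$ increases its rank. We charge the increase to the top of the class, so that each state is charged at most $\log n$ times. Now apply~\eqref{eq:uf} and Proposition~\ref{prop:driver}.
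\qed
\end{proof}

\subsection{Raising Ranks Implicitly}
\label{sec:ranked}

The cost of Algorithm~\ref{alg:simple} lies in changing ranks one at a time. We set classes aside for the moment and treat this problem on its own.

\begin{definition}
A \emph{ranked forest} is a rooted forest of states with integer ranks $\rho(x)\in[0,2^h)$ that are nondecreasing towards the root. It supports:
\begin{itemize}
\item $\op{New}(x)$, which adds a new state as a root of rank $0$;
\item $\op{Remove}(x)$, which permanently removes the root $x$;
\item $\op{Link}(r,v)$, which makes the root $r$ a child of $v$, where $v$ lies in another tree and $\rho(r)\le\rho(v)$;
\item $\op{Rank}(x)$, which returns $\rho(x)$;
\item $\op{Raise}(v,k)$, which sets $\rho(y)\gets\max(\rho(y),k)$ for every ancestor $y$ of $v$. It returns the lowest ancestor of $v$ whose rank was exactly $k$ before the call, or $\bot$ if there is none.
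\end{itemize}
\end{definition}

Suppose that at most $N$ states are ever created, and let $h=\lceil\log(1+\log N)\rceil$. Halving $[0,2^h)$ repeatedly gives a binary tree of \emph{intervals}, whose leaves are the single ranks. We write $J_0$ and $J_1$ for the lower and upper halves of $J$.

Each interval $J$ keeps its own picture of the part of the forest with ranks in $J$. Two ideas make this cheap. First, the states that enter $J$ during one \op{Raise} form a path. We can represent them by a single object and address them by their offsets in it. Second, when states leave $J$, we do not tell $J$. Later operations may then run past the end of the true path and process obsolete entries. We will see that this is harmless, because obsolete entries lead only to obsolete entries.

\paragraph{Representation.}
Each interval owns a set of \emph{chains}. A chain $c$ of length $\ell\ge0$ has \emph{slots} $(c,1),\dots,(c,\ell)$. Each slot stands for a state, but slots are not stored individually. A \emph{pointer} is either $\bot$ or a slot together with the name of its state. The chain stores the following.
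\begin{itemize}
\item An integer $\low(c)$, initially $\ell$, which only decreases. Slot $(c,i)$ is \emph{low} if $i\le\low(c)$, and \emph{high} otherwise.
\item A pointer $\up(c)$ within the same interval. The \emph{successor} of a low slot $(c,i)$ is $(c,i+1)$ if $i<\low(c)$, and $\up(c)$ if $i=\low(c)$.
\item If its interval $J$ is not a leaf, a description of the \emph{image} of each slot. The image of a low slot $(c,i)$ is $(\code{down}(c),i)$, where $\code{down}(c)$ is a chain of $J_0$. The image of a high slot is a slot of $J_1$ or $\bot$.
\end{itemize}
Slots become high only through $\op{Cut}(c,a,t)$, where $1\le a\le\low(c)$. This makes the slots $a,\dots,\low(c)$ high by setting $\low(c)\gets a-1$, and it appends the \emph{record} $(a,t)$ to an array kept with $c$. If $t=(c',a')$, each of these slots $(c,i)$ gets the image $(c',a'+i-a)$. If $t=\bot$, their images are $\bot$. Taking the image of a pointer keeps the state name, and $\img(\bot)=\bot$. Each state $x$ stores $\code{home}(x)$, its slot in the root interval.

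A slot of $x$ in $J$ is \emph{current} if $x$ is present and $\rho(x)\in J$. Otherwise it is \emph{stale}. It is convenient to call $\bot$ stale as well.

\paragraph{Invariants.}
\begin{itemize}
\item \emph{Slots:} A state has at most one slot in each interval. If $x$ has a slot in $J$, then $x$ has been removed or $\rho(x)\ge\min J$. An image other than $\bot$ stands for the same state as the original slot.
\item \emph{Images:} In a non-leaf interval $J$, a current slot of $x$ is low exactly when $\rho(x)\in J_0$, and its image is not $\bot$. In a leaf, every current slot is low.
\item \emph{Successors:} Let $\sigma$ be a low slot of $x$ in $J$. If $\sigma$ is current and $x$ has a parent with rank in $J$, then the successor of $\sigma$ is the slot of that parent. In all other cases the successor is stale.
\end{itemize}
By \emph{Slots}, a stale slot stays stale and has a stale image. By \emph{Images}, following images from $\code{home}(x)$ visits the slot of $x$ in each of the $h+1$ intervals containing $\rho(x)$. This implements \op{Rank}. Since pointers carry state names, it also lets us test whether a pointer is current. \op{Remove} only marks the state as removed. The other operations are given in Algorithm~\ref{alg:ranked}.

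\begin{algorithm}[t]
\small
\caption{Ranked forest. The root interval is $U=[0,2^h)$.}
\label{alg:ranked}
\begin{algorithmic}[1]
\Procedure{New}{$x$}
  \State $c\gets$ a fresh chain name; $\code{home}(x)\gets(c,1)$; $\op{Descend}(U,c,1,\bot,0)$
\EndProcedure
\Procedure{Raise}{$v,k$}
  \State $c\gets$ a fresh chain name; $p\gets\op{Descend}(U,c,0,\code{home}(v),k)$
  \State \Return the state of $p$ if $p$ is current, and $\bot$ otherwise
\EndProcedure
\Procedure{Descend}{$J,c,\ell,p,k$}
  \State initialize $c$ as a chain of $J$ with length $\ell$, $\low(c)=\ell$ and $\up(c)=p$
  \If{$J=\{k\}$} \Return $p$ \EndIf
  \State $c'\gets$ a fresh chain name
  \If{$k\in J_0$}
    \State $\code{down}(c)\gets c'$
    \State $p'\gets\img(p)$ if $p$ is a low slot, and $\bot$ otherwise
    \State \Return $\op{Descend}(J_0,c',\ell,p',k)$
  \EndIf
  \If{$\ell>0$} $\op{Cut}(c,1,(c',1))$ \EndIf
  \While{$p$ is a low slot $(d,i)$} \label{ln:loop}
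    \State $p'\gets\up(d)$; $\ell'\gets\ell+\low(d)-i+1$
    \State $\op{Cut}(d,i,(c',\ell+1))$; $\up(d)\gets p$ \label{ln:cut}
    \State $p\gets p'$; $\ell\gets\ell'$
  \EndWhile
  \State \Return $\op{Descend}(J_1,c',\ell,\img(p),k)$
\EndProcedure
\Procedure{Link}{$r,v$}
  \State compute all current slots of $r$ and of $v$
  \ForAll{$J\ni\rho(r)$ in which the slot $(c,i)$ of $r$ is low}
    \If{$i<\low(c)$} $\op{Cut}(c,i+1,\bot)$ \EndIf
    \State $\up(c)\gets$ the slot of $v$ in $J$ if $\rho(v)\in J$, and $\bot$ otherwise
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:ranked-correct}
Algorithm~\ref{alg:ranked} preserves the invariants, and \op{Raise} returns the specified state.
\end{lemma}
\begin{proof}
We first note that raising ranks or removing a root cannot violate \emph{Successors} for an existing slot $\sigma$ whose successor is unchanged. Consider the condition that $\sigma$ is current and its state has a parent with rank in $J$. It cannot turn from false to true, because stale slots stay stale and the parent of a state with rank in $J$ already has rank at least $\min J$. If it turns from true to false, then the parent has been removed or, by monotonicity, now has rank above $J$. The successor has then become stale, as required. This settles \op{Remove}, which cannot affect the other invariants.

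In $\op{Link}(r,v)$, the state $r$ is a root, so each low slot of $r$ has a stale successor. By \emph{Successors}, all slots that are cut off are stale, and the invariants allow them to become high with image $\bot$. Only $r$ gets a new parent, and the successors of its current low slots are set correctly.

Now consider $\op{Raise}(v,k)$. Let $v=v_1,v_2,\dots$ be the ancestors of $v$ in order. Call the ranks before the operation \emph{old}. For an interval $J\ni k$, let $\ell_J$ be the number of $v_i$ with old rank below $\min J$. Thus $v_1,\dots,v_{\ell_J}$ are the states that enter $J$. No state leaves $J$, so an existing slot of $J$ is current after the operation exactly when it was before.

We claim that in the call $\op{Descend}(J,c,\ell,p,k)$, the first $\ell_J$ slots of $c$ stand for $v_1,\dots,v_{\ell_J}$, and one of the following holds.
\begin{enumerate}
\item[(A)] The state $v_{\ell_J+1}$ exists and has old rank in $J$, $p$ is its slot, and $\ell=\ell_J$.
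\item[(B)] The state $v_{\ell_J+1}$ does not exist or has rank above $J$, and $p$ and all further slots of $c$ are stale.
\end{enumerate}
At the root interval, (A) holds with $\ell=0$. Suppose the claim holds for a non-leaf interval $J$.

\emph{Case $k\in J_0$.} Here $\ell_{J_0}=\ell_J$, and $c'$ copies $c$. If (B) holds for $J$, it holds for $J_0$, since images of stale slots are stale. Suppose (A) holds for $J$. If $v_{\ell_J+1}$ has old rank in $J_0$, then $p$ is low, and its image gives (A) for $J_0$. Otherwise $p$ is high, we pass on $\bot$, and (B) holds for $J_0$.

\emph{Case $k\in J_1$.} The loop on line~\ref{ln:loop} follows successors from $p$ for as long as they are low, taking a whole run of consecutive slots in each iteration. The chain $c'$ copies $c$, followed by the slots traversed. Line~\ref{ln:cut} preserves the successor of every slot that remains low. Each iteration makes some slot high, so the loop terminates.

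If (B) holds for $J$, then by \emph{Successors} all slots traversed and the final $p$ are stale. As $\ell_{J_1}=\ell_J$, (B) holds for $J_1$. If (A) holds for $J$, then by \emph{Images} and \emph{Successors} the traversal begins with the slots of $v_{\ell_J+1},\dots,v_{\ell_{J_1}}$. These are exactly the ancestors with old rank in $J_0$, and there may be none. If the next ancestor exists and has old rank in $J_1$, its slot comes next and is high. The loop stops there, and (A) holds for $J_1$. Otherwise everything that follows is stale, and (B) holds for $J_1$. This proves the claim. For $J=\{k\}$, it shows that the return value is correct.

It remains to check the invariants. A slot of $J$ gives rise to at most one slot of $J_0$, when it is created, and at most one slot of $J_1$, when it becomes high. By induction on depth, a state has at most one slot per interval. A new slot of $J$ stands for a state that now has rank $k$, or it copies a stale slot of the parent interval. This proves \emph{Slots}.

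For \emph{Images}, let $J\ni k$ be a non-leaf. If $k\in J_0$, no rank crosses from $J_0$ to $J_1$, and the new slots are low. If $k\in J_1$, the current slots made high are exactly those of the states with old rank below $J_1$ that are raised, and they receive images in $c'$. In the leaf $\{k\}$ the new slots are low. If $k\notin J$, then $J$ is not modified, and a slot that is still current belongs to a state whose rank is unchanged.

Finally, \emph{Successors} holds for the old slots by the first paragraph, and for the new slots by the claim. The argument for $\op{New}(x)$ is the same: regard $v_1=x$ as having old rank $-1$, so that (B) holds at the root interval.
\qed
\end{proof}

\paragraph{Complexity.}
Chains can be long, and we cannot afford constant time per slot. We can afford one \emph{bit} per slot, and this suffices to compute images.

\begin{lemma}
\label{lem:ranked-time}
Any $s$ operations on an initially empty ranked forest with at most $N$ states take $O(s\log\log N+\sqrt N)$ time.
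\end{lemma}
\begin{proof}
We first count the iterations of line~\ref{ln:loop}. Call a chain $d$ \emph{joined} if $\up(d)$ is a low slot. High slots never become low. Hence a chain becomes joined only when it is created or when \op{Link} sets its pointer, which happens at most $h+1$ times per operation. Line~\ref{ln:cut} leaves $\up(d)$ pointing to a high slot, and the loop continues only if the previous $\up(d)$ is low. So in each execution of the loop, every iteration but the last turns a joined chain into one that is not joined. This applies equally to iterations on stale slots. In total there are $O(sh)$ iterations, chains, cuts and image computations.

The only step that is not evidently constant-time is computing the image of a high slot $(c,i)$. For this we need the record $(a,t)$ of $c$ with the largest start $a\le i$. Records are appended in decreasing order of their starts, so the index of this record is one more than the number of starts greater than $i$. We count these by the usual blocking method~\cite{Jac89}.

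Divide the slots of $c$ into blocks of $B=\lceil\frac12\log N\rceil$. For each block, store a $B$-bit mask of the starts inside it and a count of the starts in later blocks. The count is written by the cut that first makes a slot of the block high. It equals the number of earlier records, and it never changes afterwards. The number of starts greater than $i$ is the count for the block of $i$, plus the number of ones in its mask beyond $i$. The latter is read from a table of size $2^B=O(\sqrt N)$.

Images thus take constant time. With record arrays grown by doubling, a chain of length $\ell$ costs $O(1+\ell/B)$ over its lifetime, plus $O(1)$ per cut. At most $s$ states are created, and there are fewer than $2^{h+1}=O(\log N)$ intervals. By \emph{Slots}, the lengths of all chains sum to $O(s\log N)$. The terms $\ell/B$ therefore sum to $O(s)$.
\qed
\end{proof}

We need two further queries, each with the same cost as \op{Rank}. For a present state $x$, let $\op{Chain}(x)$ be the chain $c$ that holds its slot in the leaf $\{\rho(x)\}$. Let $\op{Skip}(x)$ be the state of $\up(c)$ if this pointer is current, and $\bot$ otherwise.

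\begin{lemma}
\label{lem:skip}
Let $x$ have rank $k$. The present states $z$ with $\op{Chain}(z)=\op{Chain}(x)$ have rank $k$ and form an upward path in the forest. If the highest of them has a parent of rank $k$, then $\op{Skip}(x)$ is that parent. Otherwise $\op{Skip}(x)=\bot$.
\end{lemma}
\begin{proof}
Let $c=\op{Chain}(x)$. The states in question are those of the current slots of $c$, all of which are low. In the sequence $(c,1),\dots,(c,\low(c)),\up(c)$, each entry is the successor of the one before. By \emph{Successors}, the current entries form a prefix, and each of them after the first stands for the parent of the one before. Moreover, a current low slot is followed by a current entry exactly when its state has a parent of rank $k$.
\qed
\end{proof}

\subsection{Doubly Logarithmic Algorithm}
\label{sec:fast}

We now implement a contracting forest on top of a ranked forest. Following the treatment of Euler Tour Trees in~\cite{SV23}, we keep the ranked forest on the original states and do not contract it when classes merge. \op{Make} calls \op{New}, and \op{Delete} marks all states of the class as removed. \op{Attach} is given in Algorithm~\ref{alg:fast}. Its two calls to \op{Raise} carry out the rank rule of Algorithm~\ref{alg:simple}. Between them, it searches for $r$ among the ancestors of $v$ that already had rank $k$.

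\begin{algorithm}[t]
\small
\caption{Doubly logarithmic implementation of \op{Attach}.}
\label{alg:fast}
\begin{algorithmic}[1]
\Procedure{Attach}{$r,v$}
  \State $k\gets\op{Rank}(r)$; $y\gets\op{Raise}(v,k)$; $x\gets y$
  \While{$x\ne\bot$} \label{ln:search}
    \State $x\gets\op{Find}(x)$
    \If{$\op{Rank}(x)>k$} \textbf{break} \EndIf
    \If{$\op{Chain}(x)=\op{Chain}(r)$} \label{ln:test}
      \State walk from the class of $v$ up to that of $r$ and unite these classes
      \State make $r$ the top; \Return ``merged'' and the classes visited
    \EndIf
    \State $x\gets\op{Skip}(x)$
  \EndWhile
  \If{$y\ne\bot$} $\op{Raise}(y,k+1)$ \label{ln:carry} \EndIf
  \State $\op{Link}(r,v)$; \Return ``linked''
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Invariants.}
\begin{itemize}
\item \emph{Shape:} Each class is a connected subtree of the ranked forest, and its top is its highest state. Contracting the classes gives the contracting forest.
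\item \emph{Mass:} If the state $x$ lies in class $X$, then $2^{\rho(x)}\le\mass(X)$.
\end{itemize}

\begin{theorem}
Algorithm~\ref{alg:fast} correctly implements \op{Attach}.
\end{theorem}
\begin{proof}
By \emph{Shape} and Lemma~\ref{lem:skip}, $x$ is always $\bot$ or an ancestor of $y$, and each \op{Skip} that returns a state moves it strictly upwards.

Suppose $r$ is an ancestor of $v$. All ancestors of $v$ then have rank at most $k$, and $r$ has rank $k$. So $y\ne\bot$, and every state from $y$ to $r$ has rank $k$. The loop does not break. By Lemma~\ref{lem:skip}, $\op{Skip}(x)\neq\bot$ unless the path of $\op{Chain}(x)$ ends at $r$. The test on line~\ref{ln:test} therefore eventually succeeds. The united classes form a connected subtree with highest state $r$. Every state whose rank was raised lies in the new class, whose mass is at least $2^k$.

Suppose $r$ is not an ancestor of $v$. Then $r$ and $v$ are in different trees, so by Lemma~\ref{lem:skip} the test never succeeds. The link is legal because now $\rho(v)\ge k=\rho(r)$. It adds at least $2^k$ to the mass of the class of each ancestor of $v$. Line~\ref{ln:carry} raises only states that had rank $k$ before the \op{Attach}, and their classes already had mass at least $2^k$. Both invariants are preserved. In particular, every rank that we assign is at most $\log N<2^h$.

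Finally, by \emph{Shape}, deleting a root class amounts to removing roots of the ranked forest one after another. It changes the mass of no other class.
\qed
\end{proof}

\begin{theorem}[Main theorem]
\label{thm:main}
Algorithms~\ref{alg:driver}, \ref{alg:ranked} and~\ref{alg:fast} solve the state classification problem deterministically in $O(m+(n+q)\log\log n)$ time and space, where $q\le m$ is the number of calls to \op{Attach}. The amortized time per update is thus $O(\log\log n)$.
\end{theorem}
\begin{proof}
We show that the loop on line~\ref{ln:search} of Algorithm~\ref{alg:fast} has $O(n+q)$ iterations in total.

In a call that merges, each iteration moves to the top of a class, and each but the last then moves strictly above it. The iterations therefore visit distinct classes, all of which are merged. These iterations, and the walks that unite the classes, take $O(n)$ steps altogether.

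In a call that links, every iteration but the last follows a current pointer $\up(c)$ of a leaf chain $c$. The chains are distinct, since \op{Skip} moves above the whole path of $c$. Each of these pointers names an ancestor of $y$ of rank $k$. Line~\ref{ln:carry} raises that ancestor, so the pointer becomes stale for good. We charge the iteration to the assignment that gave $\up(c)$ this value. No assignment is charged twice. Each \op{New}, \op{Raise} and \op{Link} makes one assignment to the pointer of a leaf chain, so there are $O(n+q)$ charges.

Hence we perform $O(n+q)$ ranked forest operations and $O(m)$ union-find operations. If we know a bound $N$ with $n\le N=O(n^2)$, the theorem follows from Lemma~\ref{lem:ranked-time}, \eqref{eq:uf} and Proposition~\ref{prop:driver}.

Otherwise, start with $N=4$. Whenever the number of states is about to exceed $N$, square $N$ and rebuild the contracting forest by replaying the past calls to \op{Make}, \op{Attach} and \op{Delete}. The final $N$ is $O(n^2)$, and the last two values of $N$ each cost at most the stated bound. Every earlier value is below $\sqrt n$. A pair $(r,v)$ is passed to \op{Attach} at most once, because afterwards $r$ can be the top of a root class only if $v$ is in that class or has been deleted. So a history on $N$ states has $O(N^2)$ calls. Summed over the earlier values of $N$, these cost $O(n\log\log n)$. The calls to \op{Find} made by Algorithm~\ref{alg:driver} are not replayed, and add $O(m)$ overall.
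\qed
\end{proof}

\subsection{Randomized Algorithm}
\label{sec:random}

The number $q$ can be close to $m$, because the targets of a state's edges may die in just the order in which we try them. To prevent this, we make one change to Algorithm~\ref{alg:driver}: when $u$ is sealed on line~\ref{ln:seal}, we shuffle $\code{res}(u)$ uniformly at random. Correctness does not depend on this order.

\begin{theorem}
\label{thm:random}
On every fixed valid GID, the randomized algorithm takes expected time $O(m+n\log(2+m/n)\log\log n)$. This is $O(m)$ whenever $m\ge n\log\log n\,\log\log\log n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, the first statement follows from $\mathbb{E}[q]=O(n\log(2+m/n))$. Fewer than $n$ calls merge, so it suffices to count links. Call an edge $(u,b)$ \emph{cyclic} if $b$ can reach $u$ in the final graph.

Suppose the class with top $r$ links using a cyclic edge $(u,b)$. By \emph{Deletions}, and since sealed states gain no edges, $b$ cannot be deleted while $u$ stays present. The link can therefore end only in a merge, after which $r$ is no longer a top. So each $r$ makes at most one such link, and there are at most $n$ of them.

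Now fix a state $u$, and let $Z$ be the set of states that cannot reach $u$ in the final graph. No edge leaves $Z$, and every class lies inside or outside $Z$. Fix the shuffles of all states other than $u$. We claim that the order in which the states of $Z$ are deleted does not depend on the shuffle of $u$.

Indeed, a call to \op{Settle} on a class outside $Z$ merges or enqueues only descendants of that class, and these are also outside $Z$. It changes no class, \code{res} list or \code{succ} edge inside $Z$. For a call on a class inside $Z$, the outcome of each \op{Attach} depends only on the ancestors of the target, which lie in $Z$. The effect of this call on $Z$, including the order in which it enqueues classes of $Z$, is thus determined by the data of $Z$. As $Q$ is FIFO, its other entries do not affect the relative order of those from $Z$. The claim follows by induction over the execution.

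The non-cyclic edges of $u$ are those ending in $Z$. Let them be $(u,b_1),\dots,(u,b_d)$ in shuffled order. Concatenation preserves this order. Suppose $(u,b_j)$ is used for a link. At that moment the class of $u$ has no \code{succ} edge and contains none of the $b_i$. By \emph{Edges}, $b_1,\dots,b_{j-1}$ have all been deleted, whereas $b_j$ has not. So $b_j$ comes strictly after $b_1,\dots,b_{j-1}$ in the deletion order, where states that are never deleted tie for last. This order is fixed and the shuffle is uniform, so the event has probability at most $1/j$.

Let $d(u)$ be the number of edge updates leaving $u$. By concavity,
\[
\mathbb{E}[q]\le 2n+\sum_u\bigl(1+\ln(1+d(u))\bigr)\le 3n+n\ln(1+m/n).
\]
For the last statement, put $\lambda=\log\log n$ and $\delta=m/n$. If $\delta\ge\lambda\log\lambda$, then $\lambda\log(2+\delta)=O(\delta)$.
\qed
\end{proof}

\section{Related Work}
\label{sec:rw}

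\paragraph{Online graph algorithms.}
The closest work is~\cite{SV23}. The problem, the reduction in Algorithm~\ref{alg:driver}, and the representation of a class by an uncontracted subtree all come from there. Cutting off a cycle search by means of nondecreasing vertex labels is a standard method in incremental cycle detection~\cite{BFGT15,CFKR13}. Our ranks are labels of this kind, updated as in union by rank, and the forest structure keeps their range logarithmic. Choosing a witness at random so that it is likely to survive deletions is familiar from decremental algorithms, for example~\cite{RZ08}. Dead states are also closely related to the knots studied in distributed deadlock detection~\cite{MC82}.

\paragraph{Dynamic forests.}
General dynamic trees take logarithmic time per operation~\cite{ST83,HK99}, which is optimal~\cite{PD06}. Even if only roots are deleted, a forest with unrestricted root queries can simulate set union with backtracking: a union adds a new root, and undoing it deletes that root. That problem needs $\Omega(\log n/\log\log n)$ amortized time for separable pointer algorithms~\cite{WT89}. A contracting forest offers no such queries, since each of its tests commits to a link or a merge.

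\paragraph{Recursion on ranks.}
Splitting a forest at a rank threshold and recursing on both parts resembles the top-down analysis of path compression by Seidel and Sharir~\cite{SS05}. Here the recursion is part of the data structure. Chains are cut and reassembled in the manner of the solid paths of~\cite{ST83}, and translating positions down a binary tree of values with bit counts resembles a wavelet tree~\cite{GGV03}.

\section{Conclusion}
\label{sec:concl}

Dead states in a GID can be detected in $O(\log\log n)$ amortized time per update. Constant amortized time is possible deterministically when $m\ge n\log n$, and in expectation when $m\ge n\log\log n\,\log\log\log n$. For sparser graphs we have no superconstant lower bound, and it remains open whether constant or inverse-Ackermann time can be achieved. One freedom that our deterministic algorithms do not use is the choice of which outgoing edge to try next. We have not evaluated the algorithms experimentally. Algorithm~\ref{alg:simple} is the natural candidate for use in a solver, as it needs only one small integer per class beyond union-find and the lists of Algorithm~\ref{alg:driver}.

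\begin{thebibliography}{99}

\bibitem{BFGT15}
Bender, M.A., Fineman, J.T., Gilbert, S., Tarjan, R.E.: A new approach to incremental cycle detection and related problems. ACM Trans. Algorithms 12(2) (2015)

\bibitem{CKLMP24}
Chen, L., Kyng, R., Liu, Y.P., Meierhans, S., Probst Gutenberg, M.: Almost-linear time algorithms for incremental graphs: Cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. In: STOC (2024)

\bibitem{CFKR13}
Cohen, E., Fiat, A., Kaplan, H., Roditty, L.: A labeling approach to incremental cycle detection. arXiv:1310.8381 (2013)

\bibitem{GGV03}
Grossi, R., Gupta, A., Vitter, J.S.: High-order entropy-compressed text indexes. In: SODA (2003)

\bibitem{HKMST12}
Haeupler, B., Kavitha, T., Mathew, R., Sen, S., Tarjan, R.E.: Incremental cycle detection, topological ordering, and strong component maintenance. ACM Trans. Algorithms 8(1) (2012)

\bibitem{HK99}
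Henzinger, M.R., King, V.: Randomized fully dynamic graph algorithms with polylogarithmic time per operation. J. ACM 46(4) (1999)

\bibitem{Jac89}
Jacobson, G.: Space-efficient static trees and graphs. In: FOCS (1989)

\bibitem{MC82}
Misra, J., Chandy, K.M.: A distributed graph algorithm: Knot detection. ACM Trans. Program. Lang. Syst. 4(4) (1982)

\bibitem{PD06}
P\u{a}tra\c{s}cu, M., Demaine, E.D.: Logarithmic lower bounds in the cell-probe model. SIAM J. Comput. 35(4) (2006)

\bibitem{RZ08}
Roditty, L., Zwick, U.: Improved dynamic reachability algorithms for directed graphs. SIAM J. Comput. 37(5) (2008)

\bibitem{SS05}
Seidel, R., Sharir, M.: Top-down analysis of path compression. SIAM J. Comput. 34(3) (2005)

\bibitem{ST83}
Sleator, D.D., Tarjan, R.E.: A data structure for dynamic trees. J. Comput. Syst. Sci. 26(3) (1983)

\bibitem{SV23}
Stanford, C., Veanes, M.: Incremental dead state detection in logarithmic time. In: CAV (2023). Extended version: arXiv:2301.05308

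\bibitem{SVB21}
Stanford, C., Veanes, M., Bj{\o}rner, N.: Symbolic Boolean derivatives for efficiently solving extended regular expression constraints. In: PLDI (2021)

\bibitem{Tar75}
Tarjan, R.E.: Efficiency of a good but not linear set union algorithm. J. ACM 22(2) (1975)

\bibitem{WT89}
Westbrook, J., Tarjan, R.E.: Amortized analysis of algorithms for set union with backtracking. SIAM J. Comput. 18(1) (1989)

\end{thebibliography}

\end{document}
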